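\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathbf L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\bn}{\mathbf n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
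\newcommand{\acc}{\mathrm{acc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,d}

\title[An exact instability count for Vlasov--Maxwell pinches]{An exact instability count for helical Vlasov--Maxwell pinches and the stability of Gaussian equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmer and Zhang bounded the number of growing helical modes of a Vlasov--Maxwell screw-pinch by the negative index of a constrained potential energy. We prove that the two numbers are equal when the plasma is localized, contains particles of every velocity, and lies in a field that tends to a nonzero constant. The energy principle is then necessary as well as sufficient, although the Hamiltonian system does not separate. For the Gaussian screw-pinch the count in each nonzero harmonic is the number of zeros of one scalar function. This family contains an explicit stable region, kink-unstable equilibria, and equilibria with arbitrarily many growing modes. We also prove that every neutral isothermal $z$-pinch with log-concave pressure is spectrally stable to $z$-independent perturbations, which settles the open variable-drift case. The Gaussian $\theta$-pinch is spectrally stable to axisymmetric perturbations for every axis slope.
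\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Must a plasma column be unstable if some admissible disturbance lowers its energy? For a $z$-pinch or a $\theta$-pinch, with disturbances that share the symmetry of the current, the answer is yes. A reflection of the velocity splits the linearized equations into a second-order self-adjoint problem. The twist of a screw-pinch destroys this splitting and introduces gyroscopic terms, so a direction of negative energy might oscillate without growing. We show that resonant particles forbid this. Fast particles cross the plasma almost in straight lines, and an undamped oscillation must do no net work on those that resonate with it. This forces its magnetic field to vanish and its energy to be positive.

Lin and Strauss obtained sharp criteria for periodic and axisymmetric equilibria that decrease in particle energy \cite{LS07,LS08}. Nguyen and Strauss treated conducting boundaries \cite{NS13,NS14}, and Lin recovered the criteria from the separable Hamiltonian theory of Lin and Zeng \cite{Lin22,LZsep}. Holmer and Zhang constructed Gaussian $z$-, $\theta$- and screw-pinches \cite{HZa} and then carried the energy principle to these geometries \cite{HZb}. Their second paper is our starting point. For helical perturbations it gives
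\begin{equation}\label{eq:old}
 k_r+2k_c\le N .
\end{equation}
Here $k_r$ and $k_c$ count the positive eigenvalues and those in the open first quadrant, and $N$ is the negative index of the accessible potential energy. The defect in \eqref{eq:old} is expressed there through unknown imaginary and zero eigenspaces. For the Gaussian families, \cite{HZb} leaves the radial harmonic of the $z$-pinch open, proves stability of the $\theta$-pinch when the axis slope is large relative to the density, and verifies stability of two screw-pinches by interval arithmetic. It exhibits no unstable equilibrium.

Our main result, Theorem~\ref{thm:count}, turns \eqref{eq:old} into an equality in each harmonic. The idea behind it has a history. Morrison and Pfirsch showed that Vlasov equilibria commonly carry negative-energy perturbations even when they are linearly stable \cite{MP89}. In the Vlasov-fluid model, Freidberg argued from resonant ions that marginal modes have zero frequency \cite{Fr72}. For Schr\"odinger equations, an embedded eigenvalue of negative energy is known to be structurally unstable \cite{CPV05}, and Lin and Zeng proved a general form of this together with the index formula that we use \cite{LZind}. Had\v zi\'c, Rein, Schrecker and Straub, and Had\v zi\'c and Moreno, used resonant orbits to exclude embedded eigenvalues for Vlasov--Poisson equilibria \cite{HRSS,HM}. The step taken here is to identify the resonance condition at high speed with the X-ray transform of the electric field. It needs no smallness or genericity assumption.

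To apply an energy principle one must find the sign of the energy. Pfirsch derived the marginal equations for cylindrical pinches \cite{Pf62}. Schindler, Pfirsch and Wobig gave a kinetic criterion for perturbations constant along the current \cite{SPW73}, and {\AA}gren applied a comparison theorem to $z$-pinch pressure profiles \cite{Ag86}. We know these three papers through the account in \cite{HZb}, where conservation of particle number is shown to stabilize the Bennett pinch \cite{Be34}. We treat the same constraint by an infinitesimal form of McCann's displacement convexity \cite{Mc97}, related to the variance inequality of Brascamp and Lieb \cite{BL76}. The kink is classical in magnetohydrodynamics \cite{KS54}, and our trial function for it follows Newcomb's use of the radial displacement \cite{Ne60}.

Section~\ref{sec:frame} recalls the framework and proves the exact count. Section~\ref{sec:z} proves stability of the $z$-pinch for every log-concave pressure (Theorem~\ref{thm:z}). Section~\ref{sec:theta} removes the slope restriction for the $\theta$-pinch (Theorem~\ref{thm:theta}). Section~\ref{sec:screw} reduces the count for the Gaussian screw-pinch to an ordinary differential equation, finds a stable region containing both examples of \cite{HZb}, and proves instability (Theorems~\ref{thm:zeros}, \ref{thm:stable} and~\ref{thm:unstable}). No proof relies on machine computation.

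All results concern the linearized nonrelativistic system within one symmetry class. Spectral stability means that the spectrum lies in $i\R$. The resonance argument uses unbounded speeds and does not cover profiles with compact velocity support. We do not determine the index of the radial harmonic of the screw-pinch outside the range \eqref{eq:radial-range}.

\section{The energy principle with helical twist}\label{sec:frame}

\subsection{The evolution and its constraints}
Consider finitely many species, with masses $m_s>0$ and charges $q_s\ne0$, on $\R^2\times\T$. The equations are
\begin{gather*}
 \partial_tf_s+v\cdot\nabla_xf_s+\frac{q_s}{m_s}(E+v\times B)\cdot\nabla_vf_s=0,\\
 E_t=\curl B-J,\qquad B_t=-\curl E,\qquad \diver E=\rho,\qquad\diver B=0,
\end{gather*}
where $(\rho,J)=\sum_sq_s\int(1,v)f_s\dd v$. Our equilibria depend only on $r$ in cylindrical components, with $E^0=-\nabla\phi^0$ radial and $B^0=\curl A^0$ tangential. Let $X$ be $\partial_z$, $\partial_\theta$, or $\partial_\theta+\kappa\partial_z$ with $\kappa\ne0$. Put $\bn=X/|X|$ and
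\[
 e_s=\tfrac12m_s|v|^2+q_s\phi^0,\qquad P_s=(m_sv+q_sA^0)\cdot X,\qquad F_s=\mu_s(e_s,P_s).
\]
Write $D_s$ for the derivative along equilibrium orbits. Perturbations are invariant under $X$. If $a$ is the component of the perturbed vector potential along $\bn$, let $Ca$ be the part of $\curl(a\bn)$ perpendicular to $\bn$. We take $a\in D(C)$ with the graph norm, which is equivalent to the $H^1$ norm of $a\bn$. The axis has zero capacity, so smooth amplitudes with compact support in $r>0$ form a core.

\begin{assumption}\label{ass:standing}
The equilibrium fields are smooth and the particle flow is complete. The profiles $\mu_s\ge0$ are $C^2$, with $w_s=-\partial_e\mu_s>0$ at every position and velocity. Integration by parts in $v$ leaves no boundary terms. The function
\[
 W(r)=\sum_s\int\big((1+|v|^2)w_s+F_s\big)\dd v
\]
is bounded, and $a\mapsto|X|(\partial_P\mu_s)a$ is bounded from $D(C)$ to $L^2(w_s^{-1})$.
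\end{assumption}

These are the hypotheses of \cite[Assumptions 2.1 and 2.7]{HZb}. That paper verifies them for the Bennett pinch and for all parameters in the three Gaussian families.

From now on $(f,E,B)$ is a perturbation. Put $k_s=f_s-q_s|X|(\partial_P\mu_s)a$ and $B=Ca+b\bn$. The state $U=(k,E,a,b)$ has $k_s\in L^2(w_s^{-1})$, $E,b\in L^2$ and $a\in D(C)$. It evolves by
\begin{equation}\label{eq:system}
 (\partial_t+D_s)k_s=q_sw_s\,v\cdot E,\quad E_t=\curl B-J,\quad B_t=-\curl E,\quad a_t=-E\cdot\bn .
\end{equation}
With $(\Gamma a)_s=q_sw_s(v\cdot\bn)a$, the moments are
\begin{equation}\label{eq:moments}
\begin{gathered}
 \rho=\sum_sq_s\int(k+\Gamma a)_s\dd v,\qquad J=\sum_sq_s\int vk_s\dd v+Ka\,\bn,\\
 K=\sum_sq_s^2\int\big((v\cdot\bn)^2w_s-F_s/m_s\big)\dd v .
\end{gathered}
\end{equation}
The coefficient $K$ is also the derivative of the equilibrium current $J^0=J^0_{\bn}$ with respect to $A^0\cdot\bn$ at fixed $r$ and $\phi^0$. The conserved energy is
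\[
 \fq(U,U)=\norm k^2+\norm E^2+\norm b^2+m[a],\qquad m[a]=\norm{Ca}^2-\int K|a|^2 .
\]
Let $\cZ$ be the closed space of finite-norm triples $(k,E,b)$ with
\begin{equation}\label{eq:Z}
 E\cdot\bn=0,\quad\curl E=0,\quad D_sk_s=q_sw_s\,v\cdot E,\quad Cb=\sum_sq_s\int v^\perp k_s\dd v,
\end{equation}
where $v^\perp=v-(v\cdot\bn)\bn$. With $\tau=\bn\cdot\curl\bn$, the accessible form is
\begin{equation}\label{eq:macc}
 m_\acc[a]=m[a]+\norm{P_\cZ(\Gamma a,0,-\tau a)}^2 .
\end{equation}
We write $n^-$ for the negative index of a form. The \emph{number of growing modes} is the total algebraic multiplicity of the eigenvalues with positive real part.

\begin{proposition}[{\cite[Theorems 2.8, 2.9, 2.11 and Appendix A]{HZb}}]\label{prop:HZ}
Under Assumption~\ref{ass:standing}, the system \eqref{eq:system} has a generator $\cA=\cJ\cL$. Here $\cJ$ is skew-adjoint and $\cL$ is the bounded operator of $\fq$. Put $\cX=\overline{\Ran\cJ}$.
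\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item States in $\cX$ satisfy $\diver E=\rho$. On $\cX$ we have $\cA=\cJ_\cX\cL_\cX$, where $\cJ_\cX$ is skew-adjoint and injective and $\cL_\cX$ is the compression of $\cL$. Restriction to $\cX$ changes neither the nonzero spectrum nor its generalized eigenspaces.
\item $n^-(\cL_\cX)=n^-(m_\acc)$.
\item If $m_\acc\ge0$, then $\sigma(\cA)\subset i\R$. If $n^-(m_\acc)<\infty$, the spectrum off $i\R$ consists of finitely many eigenvalues, and there are at most $n^-(m_\acc)$ growing modes.
\end{enumerate}
\end{proposition}

\subsection{Helical harmonics}
For the rest of this section $X=\partial_\theta+\kappa\partial_z$ and $\delta=|X|=(r^2+\kappa^2)^{1/2}$. Invariant states depend on $r$ and $\sigma=z-\kappa\theta$. Let $L$ be the period of $\sigma$, so that $n_\kappa=2\pi\kappa/L$ is a nonzero integer. (If the pitch and the axial period are incommensurable, only radial states remain.) A state is in \emph{harmonic $j$} if its cylindrical components depend on $\sigma$ through the factor $e^{i\nu\sigma}$, where $\nu=\nu_j=2\pi j/L$. Translation in $\sigma$ commutes with all the operators above, so Proposition~\ref{prop:HZ} holds in each harmonic. Write $N_j$ for the index of $m_\acc$ there. In harmonic $j$,
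\begin{equation}\label{eq:mj}
 m[a]=\int_0^\infty\Big(\frac{|(\delta a)'|^2}{\delta^2}+\nu^2\frac{\delta^2}{r^2}|a|^2-K|a|^2\Big)r\dd r,\qquad \norm{Ca}\ge|\nu|\norm a .
\end{equation}

\begin{assumption}\label{ass:local}
The fields $E^0,B^0$ are bounded, and $B^0\to B_\infty e_z$ as $r\to\infty$, with $B_\infty\ne0$. The function $W(r)$ decays faster than every power of $r$.
\end{assumption}

An equilibrium electric field and a component of $B^0$ along the helix are both allowed.

\subsection{What do fast particles see?}
Fix one species, drop its index, and put $\Omega=|qB_\infty|/m$. Start an orbit at the point $x_0$ with $r=r_0$ and $\theta=z=0$. Give it the velocity $V\vartheta$, where $\vartheta=\vartheta_\theta e_\theta+\vartheta_ze_z$. Let $(r_0,\vartheta_\theta,\vartheta_z)$ range over a compact box $\mathcal B$ on which $r_0>0$ and $\vartheta_\theta\ne0$.

\begin{lemma}[Fast orbits]\label{lem:fast}
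For large $V$ the variables $(r,v_r,v_\theta,v_z)$ are periodic in time. The period $T$ and the advance $\Delta\sigma$ over one period are smooth on $\mathcal B$. The radius is even in $t$ and increases on $(0,T/2)$, and $\ddot r(0)>0$. Uniformly on $\mathcal B$ as $V\to\infty$,
\[
 T=\frac{2\pi}\Omega+o(1),\qquad \Delta\sigma=\frac{2\pi}{\Omega}V\vartheta_z+o(V).
\]
For $|t|\le T/2$ we have $|v(t)|\le C V$ and $r(t)\ge C^{-1}(1+V|t|)$.
\end{lemma}
\begin{proof}
Put $\tilde x=x_\perp/V$ and $\tilde v=v/V$. The fields are bounded, so $\tilde v$ and its derivative are bounded on bounded time intervals. Hence
\[
 \frac12\frac{d^2}{dt^2}|\tilde x|^2=|\tilde v_\perp|^2+\tilde x\cdot\frac{d\tilde v}{dt}\ge\frac{\vartheta_\theta^2}2
\]
on a fixed interval $|t|\le t_1$. There $r$ increases with $|t|$, and $r^2\ge r_0^2+\frac12\vartheta_\theta^2V^2t^2$.

Any limit of rescaled orbits starts at the origin. Wherever $\tilde x\ne0$ it solves the equation of motion in the uniform field $B_\infty e_z$. By the Arzel\`a--Ascoli theorem the rescaled orbits therefore converge on $[0,3\pi/2\Omega]$ to a Larmor orbit with
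\[
 |\tilde x|=2|\vartheta_\theta|\Omega^{-1}\sin(\Omega t/2),\qquad\tilde v_z=\vartheta_z .
\]
The convergence of $\tilde x$ is in $C^1$, and in $C^2$ for $t\ge t_1$. Thus the first positive zero $T/2$ of $\dot r$ is simple and tends to $\pi/\Omega$. The implicit function theorem makes it smooth in the parameters. The reduced motion is reversed by $v_r\mapsto-v_r$, so it has period $T$. The pointwise bounds follow. Finally $\Delta z=2\pi V\vartheta_z/\Omega+o(V)$, while $|\Delta\theta|\le\int|v|r^{-1}\dd t=O(\log V)$.
\end{proof}

Call a line \emph{admissible} if it misses the axis and is not parallel to it. Fields are extended periodically in $z$.

\begin{lemma}[Resonance]\label{lem:resonance}
Let $\omega\in\R$, and let $E,\chi,u,u_0$ lie in a harmonic $j\ne0$. Suppose that the field $E$ and the scalar $\chi(x)$ are continuous for $r>0$, with $|E|=O(r^{-5/4})$ and $\chi=o(1)$ at infinity. Suppose that $u,u_0$ are locally square integrable in $(x,v)$ and
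\[
 (i\omega+D)u=v\cdot E-\chi-u_0,\qquad (i\omega+D)u_0=0 .
\]
Then the line integral of $E$ along every admissible line is zero.
\end{lemma}
\begin{proof}
Rotations and axial translations multiply the integral by a phase, so it suffices to consider the lines $x_0+\R\vartheta$. Suppose that one of the integrals is nonzero. By continuity they are bounded away from zero on some box $\mathcal B$ with nonempty interior. Along the orbits of Lemma~\ref{lem:fast} put
\[
 \mathcal I=\int_{-T/2}^{T/2}e^{i\omega t}(v\cdot E-\chi)\dd t,\qquad\Theta=\omega T+\nu\Delta\sigma .
\]
The contribution of $\chi$ tends to zero by bounded convergence. In the other term substitute $t'=Vt$. The integrand is bounded by $C(1+|t'|)^{-5/4}$ and tends to $\vartheta\cdot E(x_0+t'\vartheta)$. So $\mathcal I$ converges to the line integral, uniformly on $\mathcal B$. Fix $V$ so large that $|\mathcal I|\ge c_0>0$ on $\mathcal B$, and that $\Theta$ varies by more than $2\pi$ on each segment of $\mathcal B$ in the $\vartheta_z$ direction. The second requirement can be met by Lemma~\ref{lem:fast}, since $\nu\ne0$.

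The orbits cross $v_r=0$ transversally, and the flow preserves $r\dd r\dd v$. Thus $t\in(-T/2,T/2)$ and the three parameters are coordinates on a bounded set of reduced phase space, with Jacobian bounded above and below. On almost every orbit $u$ and $u_0$ are absolutely continuous, and one period multiplies them by $e^{i\nu\Delta\sigma}$. Let $\mathcal B'\subset\mathcal B$ be the set where $e^{i\Theta}\ne1$. Almost everywhere on $\mathcal B'$, integration over a period gives $u_0=0$ and then
\[
 |e^{i\Theta}-1|\,|u(-T/2)|=|\mathcal I|\ge c_0 .
\]
Along these orbits $|u|$ changes by a bounded amount. Local square integrability therefore implies $\int_{\mathcal B'}|e^{i\Theta}-1|^{-2}<\infty$. But on each segment in the $\vartheta_z$ direction $\Theta$ is Lipschitz and its range contains a full period. The change of variables formula shows that the integral over the part of the segment in $\mathcal B'$ is infinite. This contradicts Fubini's theorem.
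\end{proof}

Call a function \emph{localized} if its product with every power of $1+r$ is in $L^2$.

\begin{lemma}[Decay and inversion]\label{lem:decay}
Let $E\in L^2$ lie in a harmonic $j\ne0$. Suppose that $(-\Delta-\omega^2)E=S_1+\nabla S_2$, with $\omega$ real and $S_1,S_2$ localized. Then $E$ is continuous for $r>0$ and $|E|=O(r^{-5/4})$. If its integrals along admissible lines vanish, then $\curl E=0$.
\end{lemma}
\begin{proof}
In Cartesian components $E$ is $e^{i\nu z}$ times a field on $\R^2$. The transverse Fourier transform satisfies
\[
 (|\xi|^2+\nu^2-\omega^2)\widehat E=\widehat S_1+i(\xi,\nu)\widehat S_2,
\]
where $\widehat S_1$ and $\widehat S_2$ belong to every Sobolev space. If $\omega^2<\nu^2$, then $\widehat E$ is smooth. If $\omega^2>\nu^2$, square integrability makes the right side vanish on the characteristic circle, and again $\widehat E$ is smooth. If $\omega^2=\nu^2$, it makes the right side vanish to second order at the origin. Then $\widehat E$ is bounded near the origin with gradient $O(|\xi|^{-1})$, so it lies locally in $W^{1,8/5}\subset H^{3/4}$.

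In all cases $\widehat E$ is continuous for $\xi\ne0$, and both $\widehat E$ and $\xi\otimes\widehat E$ lie in $H^{3/4}(\R^2)$. Hence $(1+r)^{3/4}(|E|+|\nabla E|)\in L^2$. Since $E$ lies in one harmonic, the one-dimensional Sobolev inequality gives continuity for $r>0$ and a bound on $r^{5/2}|E|^2$ for $r\ge1$.

Fix a direction $\vartheta$ that is not axial. The integrals along lines in this direction form a function of the impact parameter. Its Fourier transform is, up to a constant, the trace of $\vartheta\cdot\widehat E$ on the line $\vartheta\cdot(\xi,\nu)=0$. This slice formula extends from test functions to $E$ because $3/4>1/2$. If the integrals vanish, then $\widehat E(\xi)$ is annihilated by every $\vartheta\perp(\xi,\nu)$, since no such direction is axial. So $\widehat E$ is parallel to $(\xi,\nu)$, and $\curl E=0$.
\end{proof}

\subsection{Location of the spectrum}
We use the following index theorem \cite[Theorem 2.3]{LZind}. On a real Hilbert space let $\mathsf J$ be skew-adjoint, and let $\mathsf L$ be bounded and self-adjoint with essential spectrum in $(0,\infty)$. Let $E_\lambda$ be the generalized eigenspaces of $\mathsf{JL}$. Write $n^{\le0}$ for the largest dimension of a subspace on which the form of $\mathsf L$ is nonpositive. Then
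\begin{equation}\label{eq:LZ}
 k_r+2k_c+2\sum_{\omega>0}n^{\le0}(E_{i\omega})+n^{\le0}(E_0/\ker\mathsf L)=n^-(\mathsf L).
\end{equation}

\begin{theorem}[Exact helical count]\label{thm:count}
Under Assumptions~\ref{ass:standing} and~\ref{ass:local}, the index $N=n^-(m_\acc)$ is finite, and harmonic $j$ has exactly $N_j$ growing modes for every $j\in\Z$. Consequently
\[
 k_r+2k_c=N,
\]
and the helical spectrum lies in $i\R$ if and only if $m_\acc\ge0$.
\end{theorem}
\begin{proof}
By \eqref{eq:moments}, $K$ decays rapidly. By \eqref{eq:mj}, $N_j=0$ once $\nu_j^2\ge\sup K$. In harmonic zero, integration by parts turns $m$ into a Schr\"odinger form with the bounded potential $(r^2-2\kappa^2)\delta^{-4}-K$. This is positive outside a disk, so $N_0<\infty$ by Neumann bracketing. That harmonic is separable and has exactly $N_0$ growing modes by \cite[Theorem 5.4]{HZb}.

Let $j\ne0$, and work on the real accessible states in harmonics $\pm j$. By \eqref{eq:mj} and Rellich's theorem, $\fq$ is a coercive form plus the compact form $-\int K|a|^2$. So $N_j$ is finite and \eqref{eq:LZ} applies, with right side $2N_j$. Complex conjugation exchanges the two harmonics. It therefore suffices to show that the last two terms on the left of \eqref{eq:LZ} vanish.

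We use two observations. First, $\rho$ and $J$ are localized for every state, by \eqref{eq:moments} and the Cauchy--Schwarz inequality. Second, if $U_0$ is an eigenvector at $i\omega$ and $(\cA-i\omega)U_1=U_0$, then conservation of energy gives
\begin{equation}\label{eq:null}
 \fq(U_0,U_0)=-\fq\big(U_1,(\cA-i\omega)U_0\big)=0 .
\end{equation}

Suppose that $\cA U=i\omega U$ with $\omega\ne0$ and $U\neq0$. Maxwell's equations and Gauss's law give
\[
 (-\Delta-\omega^2)E=-i\omega J-\nabla\rho .
\]
The function $u=k_s/(q_sw_s)$ is locally square integrable and solves $(i\omega+D_s)u=v\cdot E$. Lemmas~\ref{lem:resonance} and~\ref{lem:decay} give $\curl E=0$. Hence $B=0$, and \eqref{eq:mj} gives $a=0$. Thus $\fq(U,U)=\norm U^2>0$. By \eqref{eq:null} there are no Jordan chains at $i\omega$, so $\fq$ is positive on $E_{i\omega}$.

Now suppose that $U_0,U_1\in\cX$ satisfy $\cA U_0=0$ and $\cA U_1=U_0$. Denote their electric fields by $E^{(0)},E^{(1)}$, and similarly for the other components. The first equation gives
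\[
 \curl E^{(0)}=0,\qquad\curl B^{(0)}=J^{(0)},\qquad D_sk^{(0)}_s=q_sw_s\,v\cdot E^{(0)} .
\]
Hence $E^{(0)}=\nabla\chi$ with $\chi=E^{(0)}_z/(i\nu)\in H^1$. As $\chi$ lies in one harmonic, it is continuous for $r>0$ and tends to zero at infinity. The function $u_0=k^{(0)}_s/(q_sw_s)-\chi$ satisfies $D_su_0=0$. The second equation gives $B^{(0)}=-\curl E^{(1)}$. With $u=k^{(1)}_s/(q_sw_s)$ we obtain
\[
 -\Delta E^{(1)}=-J^{(0)}-\nabla\rho^{(1)},\qquad D_su=v\cdot E^{(1)}-\chi-u_0 .
\]
The two lemmas apply with $\omega=0$ and give $B^{(0)}=0$, so $a^{(0)}=0$. Then \eqref{eq:null} reads $\norm{U_0}^2=0$. The generalized kernel on $\cX$ is therefore the kernel of $\cJ_\cX\cL_\cX$. It equals $\ker\cL_\cX$ because $\cJ_\cX$ is injective.

This proves the count in every harmonic. The remaining assertions follow from Proposition~\ref{prop:HZ}.
\end{proof}

\section{The \texorpdfstring{$z$}{z}-pinch}\label{sec:z}

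\subsection{The particle-number constraint}
In any of the three geometries, call an equilibrium \emph{isothermal} if $F_s=e^{-e_s/T_s}g_s(P_s)$. Take $\phi^0=0$, so that the plasma is neutral. Let $\Pi=\sum_sT_s\int F_s\dd v$ be the pressure, regarded as a function of $r$ and $\alpha=A^0\cdot\bn$. Integration by parts in $v\cdot\bn$ gives $J^0=\partial_\alpha\Pi$, and so $K=\partial_\alpha^2\Pi$. If $\int\Pi<\infty$, the vector $((F_s)_s,0,0)$ lies in $\cZ$ and has squared norm $\int\Pi$. Projecting onto it, as in \cite[Theorems 3.3 and 5.6]{HZb}, gives
\begin{equation}\label{eq:number}
 m_\acc[a]\ge m[a]+\Big|\int J^0a\Big|^2\Big/\int\Pi .
\end{equation}
The next lemma shows that the right side is nonnegative under a pointwise condition.

\begin{lemma}[Convexity]\label{lem:convex}
Let $p>0$ and $y$ be smooth on $(0,\infty)$, let $\Phi(x,y)$ be smooth, and put $n(x)=e^{-\Phi(x,y(x))}$. Suppose that $(py')'=n\Phi_y$ and $\mathsf M=\int_0^\infty n\dd x<\infty$. Suppose also that along the graph of $y$ the quadratic form
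\[
 \cH(\xi,\eta)=\Phi_{xx}\xi^2+2\Phi_{xy}\xi\eta+\Phi_{yy}\eta^2+\Big[\Phi_x+\Big(1-\frac{xp'}p\Big)y'\Phi_y\Big]\frac{\xi^2}x
\]
is nonnegative. Then every real $\psi\in C_c^\infty(0,\infty)$ satisfies
\begin{equation}\label{eq:convex}
 \int\big(p\psi'^2+n(\Phi_{yy}-\Phi_y^2)\psi^2\big)\dd x+\frac1{\mathsf M}\Big(\int n\Phi_y\psi\dd x\Big)^2\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
For $\varrho\in L^2(n^{-1}dx)$ put
\[
 \mathcal Q(\varrho)=\int\big(p\psi'^2+n\Phi_{yy}\psi^2+2\varrho\,\Phi_y\psi+\varrho^2/n\big)\dd x .
\]
The left side of \eqref{eq:convex} is $\mathcal Q(\varrho)$ for $\varrho=n(\Lambda-\Phi_y\psi)$, where $\Lambda=\mathsf M^{-1}\int n\Phi_y\psi$. This $\varrho$ has integral zero. The integral is continuous on $L^2(n^{-1}dx)$ because $\mathsf M<\infty$. By density it suffices to prove $\mathcal Q(\varrho)\ge0$ for $\varrho=-(n\xi)'$ with $\xi\in C_c^\infty(0,\infty)$.

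Write $\varphi(x)=\Phi(x,y(x))$, so that $n'=-n\varphi'$. Three integrations by parts give
\begin{align*}
 \int\varrho^2/n&=\int n\big(\xi'^2+\varphi''\xi^2\big),\\
 \int n\xi'^2&=\int n\big((\xi'-\xi/x)^2+\varphi'\xi^2/x\big),\\
 \int\varrho\,\Phi_y\psi&=\int n\xi\big(\Phi_y\psi'+(\Phi_{xy}+\Phi_{yy}y')\psi\big).
\end{align*}
Insert $\varphi''=\Phi_{xx}+2\Phi_{xy}y'+\Phi_{yy}y'^2+\Phi_yy''$ and $y''=(n\Phi_y-p'y')/p$. Collecting terms, we find
\[
 \mathcal Q(\varrho)=\int\Big[p\Big(\psi'+\frac{n\Phi_y}p\xi\Big)^2+n\Big(\xi'-\frac\xi x\Big)^2+n\,\cH(\xi,\psi+y'\xi)\Big]\dd x\ge0 .\qedhere
\]
\end{proof}

\subsection{Log-concave pressure}
Let $X=\partial_z$ and $A^0=\alpha(r)e_z$. The pressure now depends on $\alpha$ alone, and Amp\`ere's law is $-\Delta_\perp\alpha=\Pi'(\alpha)$.

\begin{theorem}[$z$-independent spectrum]\label{thm:z}
Consider an isothermal $z$-pinch with $\phi^0=0$ and nonconstant $\alpha$ that satisfies Assumption~\ref{ass:standing}. If $\log\Pi$ is concave in $\alpha$, then $m_\acc\ge0$ and the entire $z$-independent spectrum lies in $i\R$.
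\end{theorem}
\begin{proof}
Put $\Phi=-\log\Pi$, $x=r^2/4$ and $y(x)=\alpha(r)$. Amp\`ere's law becomes
\[
 (xy')'=e^{-\Phi(y)}\Phi'(y).
\]
The number $\Phi'(y(0))$ is nonzero, since $y$ is not constant. After changing the sign of $y$ we may take it positive. Convexity of $\Phi$ then gives $y'>0$ and $\Phi'(y)\ge\Phi'(y(0))$ for all $x$. If $\int\Pi\dd x$ were infinite, $xy'$ would tend to infinity. Then $y/\log x\to\infty$, and the bound $\Pi\le Ce^{-\Phi'(y(0))y}$ would make $\Pi$ integrable. So the integral is finite.

For radial $a=\psi(x)$, the right side of \eqref{eq:number} is $4\pi$ times the left side of \eqref{eq:convex} with $p=x$. The bracket in $\cH$ vanishes, and $\cH=\Phi''\eta^2\ge0$. Lemma~\ref{lem:convex} gives $m_\acc\ge0$ in the radial harmonic.

For the other harmonics we follow \cite[Theorem 3.4]{HZb}. Differentiation of Amp\`ere's law gives $(-\partial_r^2-r^{-1}\partial_r+r^{-2}-K)\partial_r\alpha=0$, and $\partial_r\alpha$ has no zero for $r>0$. The ground-state identity gives $m\ge0$ in the first angular harmonic, and hence in all higher ones. Apply Proposition~\ref{prop:HZ}(c).
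\end{proof}

For the Bennett pinch $\log\Pi$ is affine. For the variable-drift pinch of \cite[Theorem 1.2]{HZa}, $\Pi$ is a centered Gaussian in $\alpha$. Theorem~\ref{thm:z} thus proves its stability for every central potential, and answers the question left open in the proof of \cite[Theorem 3.4]{HZb}. More generally, suppose that $q_s^2/(m_sT_s)$ is common to the species, that $g_s(P)=c_sg(P/q_s)$ with $g$ log-concave, and that the constants $c_s$ give neutrality. Then $\Pi$ is the convolution of $g$ with a Gaussian, and is log-concave by Pr\'ekopa's theorem \cite{Pr73}.

\section{The \texorpdfstring{$\theta$}{theta}-pinch}\label{sec:theta}

Let $X=\partial_\theta$. The Gaussian $\theta$-pinch of \cite[Theorem 1.3]{HZa} has $\phi^0=0$ and
\[
 F_s=C_s\exp\Big(-\frac{e_s}{T_s}-\frac{P_s^2}{2m_sT_sr_0^2}\Big),
\]
with $|q_s|/\sqrt{m_sT_s}$ common to the two species. Put $x=r^2/r_0^2$ and $h=1+x$. Let $y$ be $\sqrt x\,A_\theta^0$ multiplied by this common constant. In these variables the equilibrium equation of \cite[\S4.2]{HZb} is
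\begin{equation}\label{eq:theta}
 y''=G(x,y):=\tfrac14d_\theta\,h^{-3/2}y\,e^{-y^2/2h},\qquad y(0)=0 .
\end{equation}
Here $d_\theta>0$ measures the density and $y'(0)$ is the axis slope. With $\psi=\sqrt x\,a$, the bare form is
\[
 m[a]=2\iint\big(|\partial_x\psi|^2+G_y|\psi|^2\big)\dd x\dd z+\norm{\partial_za}^2 .
\]
Stability is proved in \cite[Theorem 4.2]{HZb} for $|y'(0)|\ge C_*d_\theta$, with $C_*$ slightly below $0.817$.

\begin{theorem}[Every axis slope]\label{thm:theta}
For all $d_\theta>0$ and $y'(0)\ne0$ we have $m\ge0$. The entire axisymmetric spectrum of the Gaussian $\theta$-pinch lies in $i\R$, for every axial period.
\end{theorem}
\begin{proof}
By symmetry take $y'(0)>0$. Then $y$, $y'$ and $G$ are positive for $x>0$. The function $R=2hy'-y$ is positive at zero and has derivative $y'+2hG>0$, so $R>0$. The product $hG$ is a function of $y/\sqrt h$ alone. Hence $(hG)'=\frac12G_yR$ along the solution. For $\zeta=2hG/R\ge0$ this gives
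\[
 \zeta'=G_y-\zeta R'/R=G_y-\zeta^2-\zeta y'/R .
\]
Therefore, on the core,
\[
 \int\big(|\psi'|^2+G_y|\psi|^2\big)\dd x=\int\Big(|\psi'-\zeta\psi|^2+\frac{\zeta y'}R|\psi|^2\Big)\dd x\ge0 .
\]
Apply \eqref{eq:macc} and Proposition~\ref{prop:HZ}(c).
\end{proof}

\section{The screw-pinch}\label{sec:screw}

\subsection{The equilibrium equation and its coefficients}
Let $X=\partial_\theta+\kappa\partial_z$. The Gaussian screw-pinch \cite[Theorem 1.4]{HZa}, \cite[\S5.3]{HZb} has
\[
 F_s=c_s\exp(-\beta_se_s-\gamma_sP_s^2/2),\qquad\phi^0=0,\qquad B^0\cdot\bn=0 .
\]
The positive numbers $a_*=\gamma_sm_s/\beta_s$ and $b_*=\gamma_sq_s^2$ are common to the species. With $n_{s,0}=c_s(2\pi/\beta_sm_s)^{3/2}$, one assumes $\sum_sq_sn_{s,0}=0$ and puts $d_0=\sum_sq_s^2n_{s,0}/m_s$. Let $\alpha=A^0\cdot\bn$ have central value $\alpha_0>0$. By \cite[Proposition 5.3]{HZb} the equilibrium is smooth, its moments have Gaussian tails, and
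\begin{equation}\label{eq:field}
 B^0=B_\sigma\,\frac{-\kappa e_\theta+re_z}\delta,\qquad B_\sigma=\frac{(\delta\alpha)'}{\delta}>0\quad(r>0),\qquad B_\sigma\to B_\infty>0 .
\end{equation}
Thus Assumptions~\ref{ass:standing} and~\ref{ass:local} hold.

With $h_0=1+a_*\kappa^2$, the family depends on three independent parameters,
\[
 \eps=\frac{a_*\kappa^2}{h_0}\in(0,1),\qquad c=\frac{\eps d_0\kappa^2}{4\sqrt{h_0}}>0,\qquad y_0=|\kappa|\alpha_0\sqrt{\frac{b_*}{h_0}}>0 .
\]
Put $x=r^2/\kappa^2$, $p=x/(1+x)$, $h=1+\eps x$ and $y=\sqrt{b_*/h_0}\,\delta\alpha$. Gaussian integration gives
\[
 \Pi=\frac{4h_0}{b_*\kappa^4}\,e^{-\Phi},\qquad \Phi=\frac{y^2}{2h}+\frac12\log h-\log c .
\]
Write $I=py'$, which is proportional to the enclosed axial current. Amp\`ere's law becomes
\begin{equation}\label{eq:screw}
 I'=G(x,y):=e^{-\Phi}\Phi_y=c\,h^{-3/2}y\,e^{-y^2/2h},\qquad y(0)=y_0,\quad I(0)=0 .
\end{equation}
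Both $y$ and $I$ increase, and $G\le ce^{-1/2}$. For $\psi=\sqrt{b_*/h_0}\,\delta a$ and $l=n_\kappa j$, the form \eqref{eq:mj} is $2h_0/(b_*\kappa^2)$ times
\begin{equation}\label{eq:b}
 \fb_l[\psi]=\int_0^\infty\Big(p|\psi'|^2+\frac{l^2}{4x}|\psi|^2+G_y|\psi|^2\Big)\dd x,\qquad G_y=\Big(\frac1y-\frac yh\Big)G .
\end{equation}

\subsection{How many modes grow in a harmonic?}

\begin{theorem}[Counting by zeros]\label{thm:zeros}
For a Gaussian screw-pinch, $m_\acc=m$ in each harmonic $j\ne0$. The number of growing modes in that harmonic equals the number of zeros in $(0,\infty)$ of the solution of
\[
 -(p\psi')'+\frac{l^2}{4x}\psi+G_y\psi=0,\qquad\psi\sim x^{|l|/2}\quad(x\to0),\qquad l=n_\kappa j .
\]
\end{theorem}
\begin{proof}
Let $(k,E,b)\in\cZ$ lie in harmonic $j$. Then $E=\nabla\chi$ with $\chi=E_z/(i\nu)\in H^1$, and $k_s-q_sw_s\chi$ is constant along orbits. Over one radial period this function is also multiplied by $e^{i\nu\Delta\sigma}$. By Lemma~\ref{lem:nonres} in the appendix, this factor differs from one on almost every orbit. So $k_s=q_sw_s\chi$. This is even in $v^\perp$, so \eqref{eq:Z} gives $Cb=0$, and \eqref{eq:mj} gives $b=0$.

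The pairing of $(\Gamma a,0,-\tau a)$ with $(k,E,0)$ is therefore
\[
 \int a\bar\chi\sum_sq_s^2\int(v\cdot\bn)w_s\dd v .
\]
Here $w_s=\beta_sF_s$, and the mean of $v\cdot\bn$ in species $s$ is $-\gamma_sq_s\delta^2\alpha/(\beta_sh_0h)$. The sum is thus $-b_*\delta^2\alpha/(h_0h)$ times the equilibrium charge density, which is zero. Hence $m_\acc=m$. By Theorem~\ref{thm:count} the number of growing modes is $n^-(\fb_l)$. Sturm oscillation identifies this with the number of zeros.
\end{proof}

The form $\fb_l$ increases with $l^2$. So there is a finite $l_*\ge0$, depending on $(\eps,c,y_0)$, such that a nonzero harmonic grows exactly when $|n_\kappa j|<l_*$.

\subsection{A stable range}

\begin{theorem}[Stable Gaussian screw-pinches]\label{thm:stable}
The form $m_\acc$ is nonnegative in harmonic zero if
\begin{equation}\label{eq:radial-range}
 y_0+2c\,e^{-\frac32(1+1/\eps)}\le\frac{\sqrt3}2 .
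\end{equation}
It is nonnegative in every other harmonic if $c\le1.45\,\eps n_\kappa^2$, or if $\eps=\frac12$ and $c\le0.93$. When \eqref{eq:radial-range} and one of these two conditions hold, the entire helical spectrum lies in $i\R$.
\end{theorem}
\begin{proof}
In harmonic zero, the right side of \eqref{eq:number} is $2h_0/(b_*\kappa^2)$ times the left side of \eqref{eq:convex}. Since $1-xp'/p=p$, the form in Lemma~\ref{lem:convex} is
\[
 \cH(\xi,\eta)=\frac1h\Big(\eta-\frac{\eps y}h\xi\Big)^2+\frac{\eps\xi^2}{2xh^2}\Big(1-y^2+\frac{2hyI}\eps\Big).
\]
Put $c_1=ce^{-1/2}$. For $x'\le x$ we have $I(x')\le\min\{c_1x',I(x)\}$. Integrate $y'=I+I/x$ and use $1+\log x\le x/2+\log2$. This gives, at the point $x$,
\[
 y\le y_0+xI+I\Big(1+\log\frac{c_1x}I\Big)\le y_0+\frac32xI+I\log\frac{2c_1}I .
\]
For $A>0$ we have $I\log(A/I)\le A/e$. Taking $A=2c_1e^{-3/(2\eps)}$ and using \eqref{eq:radial-range}, we obtain
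\[
 y-\frac{3hI}{2\eps}\le y_0+I\log\frac AI\le\frac{\sqrt3}2 .
\]
Therefore
\[
 1-y^2+\frac{2hyI}\eps\ge1-y^2+\frac43y\Big(y-\frac{\sqrt3}2\Big)=\Big(1-\frac y{\sqrt3}\Big)^2 .
\]
So $\cH\ge0$, and Lemma~\ref{lem:convex} applies.

For the other harmonics we use $-G_y\le2e^{-3/2}c\,h^{-3/2}$, as in \cite[Corollary 5.5]{HZb}. Since $\eps xh^{-3/2}\le2/(3\sqrt3)$, the potential in \eqref{eq:b} is nonnegative for $c\le\frac{3\sqrt3}{16}e^{3/2}\eps l^2$. The numerical constant here exceeds $1.45$.

If $\eps=\frac12$ and $c\le0.93$, then $-G_y\le\frac5{12}t^{-3}$, where $t=\sqrt h\ge1$. Take $\zeta=(5-2t)/(6t^2)$. We have $x=2(t^2-1)$, $p=x/(2t^2-1)$ and $d\zeta/dx=(t-5)/(12t^4)$. Hence
\[
 \frac1{4x}-\frac{d\zeta}{dx}-\frac{\zeta^2}p=\frac5{12t^3}+\frac{(t-1)(t^2+6t-5)}{72t^4(t+1)}\ge-G_y .
\]
It follows that $\fb_l[\psi]\ge\int p|\psi'-\zeta\psi/p|^2\dd x\ge0$ for $|l|\ge1$. Proposition~\ref{prop:HZ}(c) gives the last assertion.
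\end{proof}

\subsection{Unstable Gaussian screw-pinches}
The first part of the next theorem is a kink instability. It occurs when the current channel is thin compared with the pitch.

\begin{theorem}[Growing helical modes]\label{thm:unstable}
\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item Let $|n_\kappa|=1$. For each $y_0>0$ there is $c_*(y_0)$ such that harmonics $\pm1$ contain growing modes for all $c>c_*(y_0)$ and all $\eps\in(0,1)$.
\item Fix $\eps$, $n_\kappa$ and an integer $M\ge1$. There are $c$ and $y_0$ for which every harmonic $1\le|j|\le M$ contains a growing mode.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:zeros} it suffices to make the relevant forms $\fb_l$ negative.

(i) Let $\mathsf L$ be the differential expression of $\fb_1$, and put $Z=Ip^{-1/2}$. Differentiation of \eqref{eq:screw} gives $I''=G_x+G_yI/p$, where $G_x$ is taken at fixed $y$. In $Z\mathsf LZ$ the terms containing $p'II'$ cancel, and there remains
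\[
 Z\mathsf LZ=\frac{x^2+3x-1}{4x(1+x)^2}I^2-IG_x,\qquad -G_x=\frac{\eps(3-y^2/h)}{2h}G\le\frac32I' .
\]
Take $\xi=(1-x)_+$. Since $Z=O(\sqrt x)$ and $Z'=O(1/\sqrt x)$ at the axis, $Z\xi$ lies in the form domain, and the ground-state identity has no boundary term. It reads
\[
 \fb_1[Z\xi]=\int_0^1\big(I^2\xi'^2+\xi^2Z\mathsf LZ\big)\dd x .
\]
On $(0,1)$,
\[
 \xi^2\,\frac{x^2+3x-1}{4x(1+x)^2}\le(1-x)^2\Big(\frac54-\frac1{4x}\Big)\le\frac74-\frac1{4x}.
\]
As $I$ increases, we obtain
\begin{equation}\label{eq:kink}
 \fb_1[Z\xi]\le\frac72I(1)^2-\frac14\int_0^1\frac{I^2}x\dd x .
\end{equation}

Let $c\ge1$. On $[0,1/c]$ we have $I\le cx$ and $y'\le2c$, so $y\le y_0+2$. Thus $G\ge c\beta$ there, with $\beta=2^{-3/2}y_0e^{-(y_0+2)^2/2}$. On $[1/c,1]$ it follows that $I\ge\beta$ and $y\ge\beta\log(cx)$. On the same interval $G\le cye^{-y^2/4}\le2ce^{-y^2/8}$. Hence
\[
 I(1)\le1+2\int_1^\infty e^{-\beta^2(\log t)^2/8}\dd t=:I_*<\infty .
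\]
The right side of \eqref{eq:kink} is at most $\frac72I_*^2-\frac14\beta^2\log c$. We may take $c_*=\exp(14I_*^2/\beta^2)$.

(ii) Take $c=\exp\big(y_0^2/2h(2)\big)$ and let $y_0\to\infty$. On $[0,1]$ we have $G\le cy_0e^{-y_0^2/2h(1)}\to0$. So $I(1)\le1$ and $y(1)\le y_0+1$ for large $y_0$. Suppose that $I(4)\le2$. Then $y'\le4$ and $y\le y_0+13$ on $[1,4]$. On $[3,4]$ this gives
\[
 G\ge5^{-3/2}y_0\exp\Big(\frac{y_0^2}{2h(2)}-\frac{(y_0+13)^2}{2h(3)}\Big)\to\infty,
\]
a contradiction. Thus $I(4)-I(1)\ge1$ for large $y_0$.

Fix $\psi\in C_c^\infty(0,5)$ equal to one on $[1,4]$. On its support \eqref{eq:b} gives $-G_y\ge(y_0/6-1)I'$. Hence $\fb_l[\psi]\le C(1+l^2)-(y_0/6-1)$, with $C$ independent of $y_0$ and $l$. For large $y_0$ this is negative whenever $|l|\le|n_\kappa|M$.
\end{proof}

The two equilibria of \cite[Theorem 5.6]{HZb} have $\kappa=a_*=b_*=1$, $L=2\pi$, $d_0=10$, and $\alpha_0=1/20$ or $1$. Both lie in the stable rectangle below.

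\begin{corollary}
Let $\kappa=a_*=b_*=1$ and $L=2\pi$. The helical spectrum is imaginary whenever $0<d_0\le10.5$ and $0<\alpha_0\le1.19$. For each $\alpha_0>0$ there is a growing helical mode once $d_0$ is sufficiently large.
\end{corollary}
\begin{proof}
Here $n_\kappa=1$, $\eps=\frac12$, $c=d_0/(8\sqrt2)$ and $y_0=\alpha_0/\sqrt2$. On the rectangle $c<0.93$, and the left side of \eqref{eq:radial-range} is less than $0.842+0.021<\sqrt3/2$. Apply Theorems~\ref{thm:stable} and~\ref{thm:unstable}(i).
\end{proof}

\appendix
\section{Almost every orbit is nonresonant}

\begin{lemma}\label{lem:nonres}
Fix a species in a Gaussian screw-pinch, and let $\nu\ne0$. Almost every orbit has periodic radial motion with $\nu\Delta\sigma\notin2\pi\Z$.
\end{lemma}
\begin{proof}
Drop the species index. At fixed canonical momenta $\ell\ne0$ and $p_z$, the radius obeys
\[
 \tfrac12m\dot r^2+\mathcal U(r)=e,\qquad\mathcal U=\frac{(\ell-qrA^0_\theta)^2}{2mr^2}+\frac{(p_z-qA_z^0)^2}{2m}.
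\]
The velocities $v_\theta,v_z$ and the rate $\dot\sigma=v_z-\kappa v_\theta/r$ are functions of $r$. All these functions are real-analytic for $r>0$, because \eqref{eq:screw} is an analytic equation there. By \eqref{eq:field}, $A_z^0$ has nonvanishing derivative and is unbounded, $\mathcal U$ tends to infinity at both ends, and the critical points of $\mathcal U$ lie in a compact interval, locally uniformly in $(\ell,p_z)$. Reduced phase volume is a constant multiple of $dt\,de\,d\ell\,dp_z$. It therefore suffices to show that for almost every $(\ell,p_z)$ only countably many energies are resonant.

We first discard three null sets of momenta. The derivative $\mathcal U'$ is affine in $p_z$ with nonzero coefficient, so $\mathcal U'=0$ defines $p_z$ as a function of $(r,\ell)$. By Sard's theorem in $r$, all critical points are nondegenerate for almost every $(\ell,p_z)$. They then move smoothly with $p_z$. The $p_z$-derivative of the difference of two critical values is $v_z(r_1)-v_z(r_2)\ne0$. So the critical values are distinct for almost every $(\ell,p_z)$. Finally, suppose that $\dot\sigma=0$ at a critical point. Then $v_\theta e_\theta+v_ze_z=v_n\bn$, and radial force balance reads
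\[
 v_n\big(mrv_n/\delta^2+qB_\sigma\big)=0 .
\]
This puts $(\ell,p_z)$ on one of two smooth curves parametrized by $r$, which we also discard.

For the remaining momenta, the closed curves in the $(r,v_r)$ plane form finitely many families. Each is parametrized by an interval $e_0<e<e_1$, on which the period $T$ and the advance $\Delta\sigma$ are analytic. We claim that $|\Delta\sigma|\to\infty$ as $e\uparrow e_1$. Then $\Delta\sigma$ is not constant and the resonant energies are isolated, which proves the lemma.

If $e_1<\infty$, exactly one turning point tends to a nondegenerate maximum $r_*$ of $\mathcal U$. The period tends to infinity, while the time spent outside any neighborhood of $r_*$ stays bounded. So $\Delta\sigma/T\to\dot\sigma(r_*)\ne0$.

If $e_1=\infty$, fix a large $R$. The speed is constant and $B^0$ is bounded, so the velocity turns at a bounded rate. As $e\to\infty$, the passage through $r\le R$ takes time $o(1)$ and is nearly straight. It changes $z$ by $o(1)$ and $\theta$ by less than $2\pi$. The orbit leaves this region almost radially, so it needs a time at least $t_0>0$ to return, with $t_0$ independent of $R$. At large radii $v_\theta/r$ is bounded and $v_z$ tends to $+\infty$ or to $-\infty$. Thus on $r\ge R$ the rate $\dot\sigma$ has one sign and $|\dot\sigma|\ge\Lambda(R)$, where $\Lambda(R)\to\infty$. Hence $\liminf|\Delta\sigma|\ge t_0\Lambda(R)-2\pi|\kappa|$ for every large $R$, and the claim follows.
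\end{proof}

\end{document}
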